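\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{Fully simple observables, Hurwitz numbers, and a Ward identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot and Garcia-Failde showed that double monotone Hurwitz numbers relate the ordinary and the fully simple observables of any unitarily invariant random matrix. We give a short proof of this theorem in its full generality. We pass from one type of observable to the other by fixing the summation indices one at a time. A single application of the Leibniz rule shows that fixing the $m$-th index produces the factor $N+\hat J_m$, where $\hat J_m$ is a Jucys--Murphy element. The product of these factors gives the strictly monotone numbers, and its inverse gives the weakly monotone ones. No integration over the unitary group and no representation theory are involved.
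\end{abstract}

\maketitle

\section{Introduction}

Since the work of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}, the moments of traces in hermitian matrix models have served to count maps. Borot and Garcia-Failde \cite{BG} found that products of matrix entries along disjoint cycles count \emph{fully simple} maps, whose boundaries touch neither themselves nor each other. They also found a relation between the two families of observables which does not depend on the model. It later became the starting point for the functional relations between moments and free cumulants of higher order \cite{BCGLS}. In this article we derive it directly from infinitesimal unitary invariance.

\subsection{Ordinary and fully simple observables via Hurwitz theory}

Let $M$ be a hermitian matrix of size $N$, and let $1\leq L\leq N$. For partitions $\lambda,\mu$ of $L$ and a permutation $\sigma\in\mathfrak S_L$ of cycle type $\lambda$, the \emph{ordinary} and \emph{fully simple} observables are respectively
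$$
p_\mu(M)=\prod_{r=1}^{\ell(\mu)}\Tr M^{\mu_r},\qquad
\mathcal P_\lambda(M)=\prod_{a=1}^{L}M_{a,\sigma(a)}.
$$
We write $C_\lambda\subseteq\mathfrak S_L$ for the conjugacy class of type $\lambda$, and $|\Aut\lambda|=L!/|C_\lambda|$. The strictly and weakly monotone double Hurwitz numbers, recalled in Section~\ref{SHur}, are denoted $[E_k]_{\lambda,\mu}$ and $[H_k]_{\lambda,\mu}$. The following statement is \cite[Theorems 1.3 and 8.8]{BG}.

\begin{theorem}\label{main}
Let $\langle\cdot\rangle$ be the expectation value for a unitarily invariant measure, possibly formal, on hermitian matrices of size $N$. For all partitions $\lambda,\mu$ of $L\leq N$,
\begin{align}
\frac{\langle\mathcal P_\lambda(M)\rangle}{|\Aut\lambda|}
&=\sum_{\mu\vdash L}N^{-L}\Big(\sum_{k\geq0}(-N)^{-k}[H_k]_{\lambda,\mu}\Big)\langle p_\mu(M)\rangle,\label{weak}\\
\frac{\langle p_\mu(M)\rangle}{|\Aut\mu|}
&=\sum_{\lambda\vdash L}N^{L}\Big(\sum_{k\geq0}N^{-k}[E_k]_{\mu,\lambda}\Big)\langle\mathcal P_\lambda(M)\rangle.\label{strict}
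\end{align}
The series in \eqref{weak} converges absolutely.
\end{theorem}

The condition $L\leq N$ is needed for $\mathcal P_\lambda$ to exist, see Remark~\ref{smallN}. It disappears in the application to maps, where $N$ becomes an indeterminate (Corollary~\ref{maps}).

\subsection{Review of earlier proofs}

The argument of \cite{BG} averages $\mathcal P_\lambda(UMU^\dagger)$ over the unitary group by Weingarten calculus \cite{Collins}. It then reaches Hurwitz numbers through characters, hook-length formulas and the spectrum of the Jucys--Murphy elements. Two bijective proofs were given by Borot, Charbonnier, Do and Garcia-Failde \cite{BCDG}. They establish \eqref{strict} for generating series of maps, stuffed maps and hypermaps, rather than for an arbitrary invariant measure, and \eqref{weak} is then deduced by character theory.

For an arbitrary measure, the shortest route we know of in the literature combines two results. The first is Schur--Weyl duality, or its consequence the Weingarten formula. It shows that the two families of expectation values differ by convolution with $\sigma\mapsto N^{c(\sigma)}$, where $c$ counts cycles; see \cite{CC06,CC08}, \cite[Section 4]{CMSS} and \cite[Theorem 3.1]{CMS}. The second is the factorization of this function due to Jucys \cite{Jucys}, which was brought to Weingarten calculus in \cite{Novak,ZJ}. A recent treatment based on the Itzykson--Zuber integral can be found in \cite{LZ}.

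\subsection{Fixing one index at a time}

Our proof uses neither of these two results. The observable $p_\mu$ is a sum over $L$ indices, and $\mathcal P_\mu$ is the term in which these indices are $1,\ldots,L$. In between lie the observables in which only the first $m$ indices are fixed. Proposition~\ref{rec} relates step $m-1$ to step $m$, and both formulas of the theorem follow by iteration. Section~\ref{Sobj} fixes the notation, Section~\ref{Sproof} contains the whole proof, and Section~\ref{Smaps} translates the outcome to maps.

The recursion has two close antecedents. One is the orthogonality relation for the Weingarten function, which goes back to \cite{Weingarten,Samuel} and which Collins and Matsumoto \cite[Section 2]{CM} iterate to produce monotone factorizations. There too, the sum over one index yields $N+\hat J_m$, but the identity concerns a Haar unitary matrix and is derived in \cite{CM} from the Weingarten formula. The other is the simplification algorithm of \cite{BCDG}, which treats the boundary vertices of a map one after another. Ward identities themselves are a standard tool, see \textit{e.g.} \cite[Section 4.1]{DM}. Our contribution is the observation that one such identity, applied to partially summed observables of $M$, proves the whole theorem.

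\section{Objects of study}\label{Sobj}

Throughout, $[n]=\{1,\ldots,n\}$, and permutations are composed from right to left.

\subsection{Invariant expectation values}

Of the measure we retain only the following property: $\langle\cdot\rangle$ is a $\mathbb C$-linear form on homogeneous polynomials of degree $L$ in the entries of $M$, and
\begin{equation}\label{inv}
\langle f(UMU^\dagger)\rangle=\langle f(M)\rangle\qquad\text{for every unitary matrix }U.
\end{equation}
This holds for any invariant measure whose moments of order $L$ exist.

The formal measures generating usual maps, maps with loops and stuffed maps are defined by $\langle f\rangle=\langle f e^{S}\rangle_{\rm GUE}/\langle e^{S}\rangle_{\rm GUE}$, where the GUE has density proportional to $e^{-N\Tr M^2/2}$ and
\begin{equation}\label{action}
S=\sum_{h\geq0}\sum_{n\geq1}\sum_{d_1,\ldots,d_n\geq1}\frac{N^{2-2h-n}}{n!}\,t_{h;d_1,\ldots,d_n}\prod_{r=1}^n\frac{\Tr M^{d_r}}{d_r}.
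\end{equation}
Since $S$ and the GUE are invariant, the coefficient in $\langle\cdot\rangle$ of each monomial in the $t$'s is a linear form satisfying \eqref{inv}. Formal measures are therefore covered, one coefficient at a time.

Taking for $U$ a permutation matrix in \eqref{inv} shows that $\langle\mathcal P_\lambda(M)\rangle$ does not depend on the choice of $\sigma\in C_\lambda$, nor on which $L$ distinct indices are used.

\subsection{Monotone Hurwitz numbers}\label{SHur}

In the group algebra $\mathbb C[\mathfrak S_L]$, consider the class sums and the Jucys--Murphy elements
$$
\hat C_\lambda=\sum_{\sigma\in C_\lambda}\sigma,\qquad
\hat J_m=\sum_{a=1}^{m-1}(a\;m)\quad(1\leq m\leq L).
$$
The $\hat C_\lambda$ are central. The $\hat J_m$ commute with each other, because conjugation by a permutation of $[m-1]$ only reorders the terms of $\hat J_m$. Their elementary and complete symmetric polynomials are given by
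\begin{equation}\label{eh}
\prod_{m=1}^L(1+z\hat J_m)=\sum_{k\geq0}z^k e_k(\hat J),\qquad
\prod_{m=1}^L(1-z\hat J_m)^{-1}=\sum_{k\geq0}z^k h_k(\hat J).
\end{equation}

\begin{definition}
Write $[\id]\,x$ for the coefficient of the identity in $x\in\mathbb C[\mathfrak S_L]$. The strictly and weakly monotone double Hurwitz numbers are
$$
[E_k]_{\lambda,\mu}=\frac1{L!}\,[\id]\;e_k(\hat J)\,\hat C_\lambda\hat C_\mu,\qquad
[H_k]_{\lambda,\mu}=\frac1{L!}\,[\id]\;h_k(\hat J)\,\hat C_\lambda\hat C_\mu.
$$
\end{definition}

These are the numbers used in \cite{BG,BCDG}, and they are symmetric in $\lambda$ and $\mu$. Up to the factor $1/L!$, they count the factorizations $(a_1\;b_1)\cdots(a_k\;b_k)\,\alpha\beta=\id$ with $\alpha\in C_\lambda$, $\beta\in C_\mu$ and $a_r<b_r$, in which $b_1,\ldots,b_k$ is strictly (resp.\ weakly) increasing.

\subsection{Partially summed observables}

For $\sigma\in\mathfrak S_L$ and two sequences $\bi,\bj\in[N]^L$, we set
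$$
M_\sigma(\bi\,|\,\bj)=\prod_{a=1}^L M_{i_a,\,j_{\sigma(a)}}.
$$
Each $i_a$ is the row index of one factor, and each $j_a$ is the column index of one factor.

\begin{definition}
For $0\leq m\leq L$, let $I_m$ be the set of $\bi\in[N]^L$ such that $i_a=a$ for all $a\leq m$, and
$$
\mathcal Q_m(\sigma)=\sum_{\bi\in I_m}M_\sigma(\bi\,|\,\bi).
$$
\end{definition}

If $\sigma\in C_\lambda$, the two extreme cases are $\mathcal Q_0(\sigma)=p_\lambda(M)$ and $\mathcal Q_L(\sigma)=\mathcal P_\lambda(M)$.

\section{Transition matrix via a Ward identity}\label{Sproof}

\subsection{Infinitesimal invariance}

We denote by $\bi^{a\to v}$ the sequence obtained from $\bi$ by replacing its $a$-th entry with $v$.

\begin{lemma}\label{ward}
For all $u,v\in[N]$, $\sigma\in\mathfrak S_L$ and $\bi,\bj\in[N]^L$,
\begin{equation}\label{W}
\sum_{a=1}^L\delta_{i_a,u}\,\big\langle M_\sigma(\bi^{a\to v}\,|\,\bj)\big\rangle
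=\sum_{a=1}^L\delta_{j_a,v}\,\big\langle M_\sigma(\bi\,|\,\bj^{a\to u})\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For a complex matrix $X$, let $D_X$ be the derivation which sends $M_{i,j}$ to $(XM-MX)_{i,j}$. If $X^\dagger=-X$, put $U=e^{sX}$ in \eqref{inv} and differentiate at $s=0$, which is legitimate as $\langle\cdot\rangle$ is a linear form on a finite-dimensional space. This gives $\langle D_Xf\rangle=0$. Antihermitian matrices span all matrices over $\mathbb C$, so the same holds for every $X$. When $X$ is the matrix unit in row $u$ and column $v$, we have $D_XM_{i,j}=\delta_{i,u}M_{v,j}-\delta_{j,v}M_{i,u}$, and \eqref{W} is the Leibniz rule for $f=M_\sigma(\bi\,|\,\bj)$.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{rec}
For $1\leq m\leq L$ and $\sigma\in\mathfrak S_L$,
\begin{equation}\label{R}
\langle\mathcal Q_{m-1}(\sigma)\rangle=N\,\langle\mathcal Q_m(\sigma)\rangle+\sum_{a=1}^{m-1}\big\langle\mathcal Q_m\big((a\;m)\sigma\big)\big\rangle.
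\end{equation}
\end{proposition}

\begin{proof}
Take $u=m$ and $\bj=\bi^{m\to v}$ in \eqref{W}, and sum over $\bi\in I_m$ and $v\in[N]$. We examine the contribution of each position $a$.

\begin{itemize}
\item[$\bullet$] $a>m$. Here $i_a=j_a$ runs over $[N]$. On either side, the Kronecker symbol selects one value, and the resulting term has $v$ in position $a$ of the row sequence and $m$ in position $a$ of the column sequence. The other positions are unchanged, so the two contributions are equal and cancel.

\item[$\bullet$] $a=m$. Both Kronecker symbols equal $1$. On the left we sum $\langle M_\sigma(\bi^{m\to v}\,|\,\bi^{m\to v})\rangle$, which gives $\langle\mathcal Q_{m-1}(\sigma)\rangle$. On the right we sum $\langle M_\sigma(\bi\,|\,\bi)\rangle$, which does not depend on $v$, and we get $N\langle\mathcal Q_m(\sigma)\rangle$.

\item[$\bullet$] $a<m$. Here $i_a=j_a=a\neq m$, so there is no contribution on the left. On the right only $v=a$ survives, and then $\bj^{a\to m}$ is $\bi$ with its entries in positions $a$ and $m$ exchanged. Hence $M_\sigma(\bi\,|\,\bj^{a\to m})=M_{(a\;m)\sigma}(\bi\,|\,\bi)$, and the sum over $\bi$ gives $\langle\mathcal Q_m((a\;m)\sigma)\rangle$.
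\end{itemize}
Adding these contributions yields \eqref{R}.
\end{proof}

\begin{example}
For $L=m=2$ and $\sigma=(1\;2)$, the recursion reads
$$
\langle(M^2)_{1,1}\rangle=N\langle M_{1,2}M_{2,1}\rangle+\langle M_{1,1}M_{2,2}\rangle.
$$
\end{example}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q_m=\sum_{\sigma}\langle\mathcal Q_m(\sigma)\rangle\,\sigma\in\mathbb C[\mathfrak S_L]$, so that
$$
q_0=\sum_{\mu\vdash L}\langle p_\mu(M)\rangle\,\hat C_\mu,\qquad
q_L=\sum_{\lambda\vdash L}\langle\mathcal P_\lambda(M)\rangle\,\hat C_\lambda.
$$
Proposition~\ref{rec} says that $q_{m-1}=(N+\hat J_m)\,q_m$. Therefore
\begin{equation}\label{product}
q_0=(N+\hat J_1)\cdots(N+\hat J_L)\,q_L.
\end{equation}
The $\ell^1$-norm on $\mathbb C[\mathfrak S_L]$ is submultiplicative and $\|\hat J_m\|_1=m-1<N$, so each factor is inverted by an absolutely convergent geometric series. By \eqref{eh},
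$$
q_L=N^{-L}\sum_{k\geq0}(-N)^{-k}h_k(\hat J)\,q_0,\qquad
q_0=N^{L}\sum_{k\geq0}N^{-k}e_k(\hat J)\,q_L.
$$
Multiply the first equality by $\hat C_\lambda/L!$ and the second by $\hat C_\mu/L!$, and take the coefficient of the identity. Since $[\id]\,\hat C_\lambda\hat C_\mu=\delta_{\lambda,\mu}|C_\lambda|$, we obtain \eqref{weak} and \eqref{strict}.
\end{proof}

\begin{remark}
For the Dirac measure at the identity matrix, $q_L=\id$ and $q_0=\sum_\sigma N^{c(\sigma)}\sigma$. Thus the factorization of Jucys \cite{Jucys}, which is an input of the Schur--Weyl route, appears here as a special case of \eqref{product}.
\end{remark}

\begin{remark}\label{smallN}
When $N<L$ there are not enough indices to form $\mathcal P_\lambda$, and \cite{BG} assigns it the expectation value $0$. The theorem does not extend to that range with this convention. Indeed, the right-hand side of \eqref{strict} would vanish, whereas $\langle p_\mu(M)\rangle=N^{\ell(\mu)}$ for the same Dirac measure.
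\end{remark}

\section{Combinatorial interpretation in terms of maps}\label{Smaps}

We now specialize to the formal measure \eqref{action}. The dictionary between its observables and maps is that of \cite[Section 9]{BG}. We recall it in order to include the observables $\mathcal Q_m$.

Each term in the expansion of $e^S$ is a product of traces, times a rational multiple of a monomial in $N^{\pm1}$ and the $t$'s. Encode this product of traces by a permutation $\psi$ of a finite set $K$ disjoint from $[L]$, with one cycle of length $d$ for each factor $\Tr M^d$, and denote it $p_\psi(M)$. Let $\varphi$ act on $H=[L]\sqcup K$ as $\sigma$ on $[L]$ and as $\psi$ on $K$. A fixed-point free involution $\alpha$ of $H$ then defines a map, possibly disconnected. Its boundaries are the cycles of $\sigma$, its edges are the cycles of $\alpha$, and its vertices are the cycles of $\varphi\alpha$. It is fully simple when $1,\ldots,L$ lie on distinct vertices.

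The covariance of the GUE is $\langle M_{a,b}M_{c,d}\rangle_{\rm GUE}=N^{-1}\delta_{a,d}\delta_{b,c}$. In Wick's formula for $\prod_{h\in H}M_{i_h,i_{\varphi(h)}}$, the pairing $\alpha$ therefore forces $h\mapsto i_h$ to be constant on vertices. It follows that
\begin{equation}\label{wick}
N^m\big\langle\mathcal Q_m(\sigma)\,p_\psi(M)\big\rangle_{\rm GUE}=\sum_{\alpha}N^{c(\varphi\alpha)-|H|/2},
\end{equation}
where the sum runs over the $\alpha$ for which $1,\ldots,m$ lie on distinct vertices. The weight of a map does not depend on $m$, and division by $\langle e^S\rangle_{\rm GUE}$ removes the components without boundary. So
$$
{\rm Map}(\mu)=\langle p_\mu(M)\rangle,\qquad {\rm FSMap}(\lambda)=N^L\langle\mathcal P_\lambda(M)\rangle
$$
are the generating series of ordinary and of fully simple stuffed maps, with the same weights. Usual maps and maps with loops correspond to specializations of the $t$'s.

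\begin{corollary}\label{maps}
Let $N$ be an indeterminate. For all partitions $\lambda,\mu$ of any $L\geq1$, we have, as formal series in the $t$'s with coefficients in $\mathbb Q((N^{-1}))$,
\begin{align*}
\frac{{\rm FSMap}(\lambda)}{|\Aut\lambda|}&=\sum_{\mu\vdash L}\sum_{k\geq0}(-N)^{-k}[H_k]_{\lambda,\mu}\,{\rm Map}(\mu),\\
\frac{{\rm Map}(\mu)}{|\Aut\mu|}&=\sum_{\lambda\vdash L}\sum_{k\geq0}N^{-k}[E_k]_{\mu,\lambda}\,{\rm FSMap}(\lambda).
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{wick}, the coefficient of each monomial in the $t$'s on either side of \eqref{product} is a Laurent polynomial in $N$. The identity holds for all integers $N\geq L$, hence for an indeterminate $N$. We conclude as in the proof of Theorem~\ref{main}, the geometric series now being formal series in $N^{-1}$.
\end{proof}

\begin{remark}
For maps, \eqref{R} has a direct meaning. Suppose that $1,\ldots,m-1$ lie on distinct vertices. Either $m$ lies on yet another vertex, which accounts for the term $N\langle\mathcal Q_m(\sigma)\rangle$, or it shares its vertex with exactly one $a<m$. In the second case, replacing $\sigma$ with $(a\;m)\sigma$ cuts that vertex in two and separates $a$ from $m$. Splitting a vertex by a transposition is the elementary move of the algorithm in \cite[Section 3]{BCDG}, and the Ward identity plays the role of this move for an arbitrary invariant measure.
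\end{remark}

\end{document}
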